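\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bt}{\mathcal B}
\newcommand{\ba}{\mathbf a}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[On sequences associated to $k$-noncrossing partitions]{On sequences
associated to $k$-noncrossing partitions: \\ the connection with invariant
theory ends at $G_2$}
\author{Claude}
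\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bostan, Tirrell, Westbury and Zhang showed that set partitions with no
enhanced $3$-crossing are counted by the binomial transform of a sequence of
dimensions of $G_2$-invariants, and they proved a linear recurrence for that
sequence. We decide, for every $k$, whether such results hold for
$k$-crossings. A reductive group with this property exists if and only if
$k\le3$, and so does a linear recurrence with polynomial coefficients. In
particular, $k$-noncrossing partitions are not P-recursive for any $k\ge4$, as
conjectured by Bousquet-M\'elou and Xin. The proof writes the sequences as
moments of a spectral measure of a Toeplitz operator, and studies this measure
at the lower end of its support.
\end{abstract}

\maketitle

\section{Introduction}

Diagrams with restricted crossings are often counted by invariant tensors. The
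classical example is that of perfect matchings with no $k$-crossing, which
correspond to the group $Sp(2k-2)$ for every $k\ge2$. This paper concerns the
same question for set partitions. Let $C_k(n)$ count the partitions of $[n]$
with no $k$-crossing, $E_k(n)$ those with no enhanced $k$-crossing, and
$T_k(n)$ those with no enhanced $k$-crossing and no singleton. If $\bt$ is the
binomial transform, then $E_k=\bt T_k$ and $C_k(n+1)=(\bt^2T_k)(n)$;
see~\cite{Lin,GT} for the second relation. We call the sequences $\bt^jT_k$,
$j\in\bZ$, the \emph{chamber sequences}.

For $k=3$ and $j\ge0$ these are the octant sequences of Bostan, Tirrell,
Westbury and Zhang~\cite{BTWZ19,BTWZ22}. Their main theorem says that $E_3$ is
the binomial transform of the sequence of dimensions of the $G_2$-invariants
in $\otimes^n\bC^7$. Likewise, $E_2$ is the Motzkin sequence, which arises
from $SL(2)$ acting on $\bC^2$. We extend their theorem to a classification.

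\begin{thm}\label{thm:inv}
Let $k\ge2$. There exist $j\in\bZ$, a reductive complex algebraic group $G$
and a finite-dimensional representation $V$ of $G$ such that
\[ (\bt^jT_k)(n)=\dim(\otimes^nV)^G\qquad\text{for all } n\ge0 \]
if and only if $k\le3$.
\end{thm}

The second theorem of~\cite{BTWZ19} is a recurrence for $T_3$ conjectured by
Mihailovs. Recurrences for $C_3$ and $E_3$ had been found by
Bousquet-M\'elou and Xin~\cite{BX}, who conjectured in the same paper that
$C_k$ is not P-recursive for $k\ge4$. Functional equations for general $k$,
and longer expansions of the series, were later obtained in~\cite{MY,BEMY}.
To our knowledge, no case of the conjecture had been proved. We prove it in
full.

\begin{thm}\label{thm:rc}
Let $k\ge2$ and $j\in\bZ$. The sequence $\bt^jT_k$ is P-recursive if and only
if $k\le3$. In particular, for $k\ge4$ none of $T_k$, $E_k$, $C_k$ satisfies a
nontrivial linear recurrence with polynomial coefficients.
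\end{thm}

In both theorems the new part is the case $k\ge4$. By the symmetry proved
in~\cite{CDDSY}, the conclusion for $C_k$ and $E_k$ also holds with nestings
in place of crossings. The two theorems follow from an analytic statement.

\begin{thm}\label{thm:mu}
For $k\ge3$ there is a probability measure $\mu$ on $[0,k^2]$ with the
following properties.
\begin{enumerate}
\item[(a)] $\mu(\{0\})=0$, and $(\bt^jT_k)(n)=\int(\lambda-2+j)^n\,d\mu(\lambda)$
for all $j\in\bZ$ and $n\ge0$.
\item[(b)] The point $0$ belongs to the support of $\mu$.
\item[(c)] If $k\ge4$, there are no real numbers $a>0$ and $q\ge0$ such that
$\int e^{-t\lambda}d\mu(\lambda)\asymp t^{-a}(\log t)^q$ as $t\to\infty$.
\end{enumerate}
\end{thm}

Here $\asymp$ means that the ratio stays between two positive constants.

The link with recurrences is the Andr\'e--Chudnovsky--Katz theorem. It was
used to disprove P-recursiveness by Bostan, Raschel and Salvy~\cite{BRS} for
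quadrant excursions, and by Garrabrant and Pak~\cite{GP} for walks on groups.
Those papers look at the growth of the sequence, which in our setting is
governed by the upper end of the support. For walks in cones of dimension
three or more, the growth involves a Dirichlet eigenvalue of a spherical
domain~\cite{DW} whose arithmetic nature is in general unknown~\cite{BPRT,DS}.
We avoid this difficulty by working at the lower end, where only plane wedges
appear, whatever the value of $k$. Measures attached to counting sequences
have also been studied in~\cite{BEGM}. The analytic techniques that we borrow
are credited where they are used.

Section~\ref{sec:chamber} proves Theorem~\ref{thm:mu}(a) and deduces
Theorems~\ref{thm:inv} and~\ref{thm:rc}. Parts (b) and (c) are proved,
independently of each other, in Sections~\ref{sec:supp} and~\ref{sec:decay}.

\section{Preliminaries}

This section fixes the terminology and records what P-recursiveness implies
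about a measure.

\begin{defn}
The \emph{arcs} of a set partition join consecutive elements of a block. Arcs
$(i_1,j_1),\dots,(i_k,j_k)$ form a \emph{$k$-crossing} if
$i_1<\dots<i_k<j_1<\dots<j_k$. In an \emph{enhanced $k$-crossing}, $i_k=j_1$
is also allowed.
\end{defn}

The binomial transform is $(\bt\ba)(n)=\sum_i\binom ni\ba(i)$. Deleting
singletons shows that $E_k=\bt T_k$. A sequence is \emph{P-recursive} if it
satisfies a nontrivial linear recurrence with polynomial coefficients, or
equivalently if its generating function is D-finite. The next lemma is
standard.

\begin{lemma}\label{lem:std}
\textup{(i)} For $j\in\bZ$, a sequence $\ba$ is P-recursive if and only if
$\bt^j\ba$ is.

\textup{(ii)} If $G$ is reductive, then $n\mapsto\dim(\otimes^nV)^G$ is
P-recursive.
\end{lemma}

\begin{proof}
On generating functions, $\bt^j$ acts by $F(t)\mapsto(1-jt)^{-1}F(t/(1-jt))$,
which preserves D-finiteness. In (ii), the dimension is the integral of the
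$n$-th power of the character over a maximal compact subgroup. Weyl's
integration formula, in its twisted form on the non-identity components, makes
the generating function a finite sum of constant terms of series $W/(1-tK)$
with $W,K$ Laurent polynomials. These are D-finite by~\cite{Lip}.
\end{proof}

\begin{prop}[Andr\'e, Chudnovsky, Katz; see {\cite[\S4.1]{FR}}]\label{prop:ack}
If $F\in\bZ[[t]]$ is D-finite and has a positive radius of convergence, then
every singular point of its minimal differential equation, including
$\infty$, is regular and has rational exponents.
\end{prop}

\begin{lemma}\label{lem:power}
Let $\mu$ be a probability measure with compact support in $[0,\infty)$ whose
moments form a P-recursive sequence of integers. Suppose that $0$ is in the
support and that $\mu(\{0\})=0$. Then
$\int e^{-t\lambda}d\mu(\lambda)\asymp t^{-a}(\log t)^q$ for some $a>0$ and
$q\ge0$.
\end{lemma}

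\begin{proof}
Let $F$ be the generating function of the moments. The Stieltjes transform
$\int(\lambda-x)^{-1}d\mu(x)$ continues $\lambda^{-1}F(1/\lambda)$ to
$\bC\setminus[0,\infty)$. By Proposition~\ref{prop:ack} at $t=\infty$, on a
small slit disc around $0$ it is a finite sum of terms
$\lambda^r(\log\lambda)^mf(\lambda)$, where $r$ is rational, $m\ge0$ is an
integer and $f$ is holomorphic at $0$. By Stieltjes inversion, $\mu$ has a
density of the same form on some interval $(0,\eps)$. By the hypotheses, this
density is not identically zero. It is therefore asymptotic to
$c\lambda^{a-1}|\log\lambda|^q$ with $c>0$ and $q\ge0$, and integrability
gives $a>0$. Integrating against $e^{-t\lambda}$ proves the claim.
\end{proof}

\section{Chamber sequences}\label{sec:chamber}

From now on $d=k-1\ge2$. We first express the chamber sequences through a
single operator, and then derive the main theorems from Theorem~\ref{thm:mu}.

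\subsection{Lattice walks}

We use the following description by walks in Young's lattice.

\begin{prop}[\cite{CDDSY}]\label{prop:walks}
The numbers $C_k(n)$ and $E_k(n)$ count walks of $n$ double steps from the
empty shape to itself, in which every shape has at most $d$ rows. For $C_k$, a
double step removes a cell or does nothing, and then adds a cell or does
nothing. For $E_k$, it is one of the pairs \textup{(nothing, add), (remove,
nothing), (add, remove)}.
\end{prop}

Let $H^2\subset L^2(\bT^d)$ be the Hardy space, with orthonormal basis the
monomials in $z_1,\dots,z_d$. Write $z_j=e^{i\theta_j}$. The operator
$x_j=-i\partial/\partial\theta_j$ multiplies a monomial by its degree in
$z_j$, and we put $N=x_1+\dots+x_d$. Let $U$ be multiplication by
$z_1+\dots+z_d$ on $H^2$. Its adjoint is
$U^*f=\sum_j(f-f|_{z_j=0})/z_j$. Set
\[
b=1+z_1+\dots+z_d,\qquad A=(1+U^*)(1+U),\qquad
v=\frac1{\sqrt{d!}}\prod_{i<j}(z_j-z_i).
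\]
Then $\ip{Af}{f}=\|bf\|^2$, so $0\le A\le k^2$ and $A$ is injective. We define
$\mu$ to be the spectral measure of $A$ at the unit vector $v$.

\begin{proof}[Proof of Theorem~\ref{thm:mu}(a)]
Injectivity gives $\mu(\{0\})=0$. The products $vs_\lambda$, where $s_\lambda$
is the Schur polynomial of a shape with at most $d$ rows, are an orthonormal
basis of the antisymmetric part of $H^2$. Both $U$ and $U^*$ preserve this
part. By the Pieri rule, $U$ adds a cell in all possible ways, so $U^*$
removes one. Since $U+U^*+U^*U=A-1$ and $U^*v=0$,
Proposition~\ref{prop:walks} gives
\[
E_k(n)=\ip{(A-1)^nv}{v},\qquad
C_k(n+1)=\ip{((1+U)(1+U^*))^{n+1}v}{v}=\ip{A^nv}{v}.
\]
The binomial theorem finishes the proof.
\end{proof}

\subsection{Recurrences and invariants}

\begin{proof}[Proof of Theorems~\ref{thm:inv} and~\ref{thm:rc}]
The sequence $T_2$ counts noncrossing perfect matchings, so it is the sequence
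of invariants of $(SL(2),\bC^2)$. By the main theorem of~\cite{BTWZ19}, $T_3$
is that of $(G_2,\bC^7)$. With Lemma~\ref{lem:std}, this settles $k\le3$.

Let $k\ge4$. The moments of $\mu$ are the integers $(\bt^2T_k)(n)$. If they
were P-recursive, Theorem~\ref{thm:mu}(a),(b) and Lemma~\ref{lem:power} would
contradict Theorem~\ref{thm:mu}(c). By Lemma~\ref{lem:std}, no $\bt^jT_k$ is
P-recursive, and so none is a sequence of invariants.
\end{proof}

\section{The support of the measure}\label{sec:supp}

In this section we prove Theorem~\ref{thm:mu}(b). Knowing the spectrum of $A$
would not suffice, because $v$ need not be a cyclic vector. We separate the
last variable, and show that a gap at $0$ would remove a singularity of an
explicit function.

Put $h=d-1$ and $z'=(z_1,\dots,z_h)$. Let $V$, $V^\dagger$ and $v'$ be given
by the formulae for $U$, $U^*$ and $v$ in the variables $z'$, and let
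$P_\pm=(V\pm V^\dagger)/2$. These operators act on holomorphic functions on
any product of discs containing the origin. The functional $f\mapsto\ip f{v'}$
is a finite combination of Taylor coefficients, so it too is defined on such
functions. Let $\sigma\in\{0,1\}$ have the parity of $h$.

\subsection{The resolvent}

Put $g_\eta=(A-\eta^2)^{-1}v$. Part (ii) below is an estimate of
Combes--Thomas type~\cite{CT}.

\begin{lemma}\label{lem:res}
\textup{(i)} If $X$ is a bounded operator on a Hilbert space and
$\Im\eta>|c_1-\bar c_2|/2$, then $(c_1+X^*)(c_2+X)-\eta^2$ is invertible.

\textup{(ii)} For $r\ge1$, the function $g_\eta(z)$ is holomorphic for
$\Im\eta>(r-r^{-1})/2$ and $\max_j|z_j|<r$.

\textup{(iii)} If $0$ is not in the support of $\mu$, there is $r_0>1$ such
that $g_\eta(z)$ extends holomorphically to all small $\eta$ and
$\max_j|z_j|<r_0$.
\end{lemma}

\begin{proof}
(i) The skew-adjoint part of
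$\mathcal D=\left(\begin{smallmatrix}0&c_1+X^*\\c_2+X&0\end{smallmatrix}\right)$
has norm $|c_1-\bar c_2|/2$. Hence $\mathcal D\pm\eta$ are invertible, and so
is the block diagonal operator $\mathcal D^2-\eta^2$.

(ii) We have
\begin{equation}\label{eq:Ar}
Ar^{-N}=r^{-N}A_r,\qquad\text{where } A_r=(r+U^*)(r^{-1}+U).
\end{equation}
By (i), $g_\eta=r^{-N}(A_r-\eta^2)^{-1}r^Nv$.

(iii) If the support lies in $[\delta,k^2]$ with $\delta>0$, then for small
$\eta$
\[ g_\eta=\sum_{m\ge0}(k^2-\eta^2)^{-m-1}(k^2-A)^mv. \]
The polynomial $(k^2-A)^mv$ has degree at most $m+\binom d2$ and norm at most
$(k^2-\delta)^m$. So the series still converges after applying $r_0^N$, if
$r_0>1$ is close to $1$.
\end{proof}

The equation $(A-\eta^2)g_\eta=v$ can be written as a kernel equation in the
last variable, in the manner of~\cite{BX}:
\[
\bigl[(1+z_d^{-1}+V^\dagger)(1+z_d+V)-\eta^2\bigr]g_\eta(z',z_d)
=v(z',z_d)+z_d^{-1}(1+V)g_\eta(z',0).
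\]
Substitute $(wz',w^2)$ for $(z',z_d)$. This replaces $V$ by $wV$ and
$V^\dagger$ by $w^{-1}V^\dagger$. With
\begin{equation}\label{eq:param}
c=w+w^{-1},\qquad \eta=c+s,\qquad t=\eta+c,
\end{equation}
we obtain
\begin{equation}\label{eq:kernel}
M(s,t)\,g_\eta(wz',w^2)=f_{s,w},
\end{equation}
where
\begin{align*}
M(s,t)&=(c+V^\dagger)(c+V)-\eta^2=V^\dagger V+(t-s)P_+-st,\\
f_{s,w}&=v(wz',w^2)+w^{-2}(1+wV)\,g_\eta(wz',0).
\end{align*}

For the moment regard $s$ and $t$ as independent, with $c=(t-s)/2$ and
$\eta=(t+s)/2$. By Lemma~\ref{lem:res}(i), $M(s,t)$ is invertible on
$H^2(\bT^h)$ when $\Im s>0$ and $\Im t>0$. To let $t$ tend to infinity in
every direction we deform the unit circle, as in complex scaling~\cite{AC}.
Let $D=\{|z+i|<\sqrt2\}$, and let $H^2(D^h)$ be the Hardy space for arc length
on $(\partial D)^h$.

\begin{lemma}\label{lem:disc}
There is $t_0$ such that $P_+-s$ and $M(s,t)$ are invertible on $H^2(D^h)$
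whenever $\Im s>0$ and $|t|>t_0$. If moreover $\Im t>0$ and $f$ is holomorphic
for $\max_j|z_j|<3$, then $\ip{M(s,t)^{-1}f}{v'}$ is the same whether the
inverse is taken in $H^2(D^h)$ or in $H^2(\bT^h)$.
\end{lemma}

\begin{proof}
Since $0\in D$, the function $1/z$ is orthogonal to $H^2(D)$. Hence $P_\pm$ is
the compression to $H^2(D^h)$ of multiplication by
$p_\pm=\frac12\sum_j(z_j\pm z_j^{-1})$. On $\partial D$ we have
$|z|^2=1-2\Im z$, and therefore
\[
-\Im\frac{z+z^{-1}}2=\frac{(\Im z)^2}{|z|^2}
=\frac12\Bigl|\frac{z-z^{-1}}2\Bigr|^2 .
\]
Thus $-\Im p_+\ge|p_-|^2/(2h)$. In particular $P_+-s$ is invertible.

Let $\mathcal D=\left(\begin{smallmatrix}0&c+V^\dagger\\c+V&0\end{smallmatrix}\right)$.
Conjugation by $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$
takes $\mathcal D-\eta$ to
$\left(\begin{smallmatrix}P_+-s&P_-\\-P_-&-P_+-t\end{smallmatrix}\right)$,
whose Schur complement is $Y=P_+-s-P_-(P_++t)^{-1}P_-$. Choose $t_0$ so that
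$\|(P_++t)^{-1}\|\le1/(2h)$ for $|t|>t_0$. In $H^2(D^h)$, both $\|P_-f\|$ and
$\|P_-^*f\|$ are at most $\|p_-f\|$. Hence
$-\Im\ip{Yf}f\ge(\Im s)\|f\|^2$ in that space. So $Y$ and $\mathcal D-\eta$
are invertible. Since $\mathcal D$ is conjugate to $-\mathcal D$, the operator
$\mathcal D^2-\eta^2$ is invertible, and so is its diagonal block $M(s,t)$.

When $|s|$ and $|t|$ are both large, the two inverses are given by the same
Neumann series. The last assertion follows by analytic continuation on the
connected set $\{\Im s>0,\ \Im t>0,\ |t|>t_0\}$.
\end{proof}

\subsection{Two lemmas on analytic continuation}

The first lemma supplies the singularity.

\begin{lemma}\label{lem:sing}
The function $\Psi(s)=\ip{(P_+-s)^{-1}v'}{v'}$, computed in $H^2(\bT^h)$ for
$\Im s>0$, has no holomorphic extension to a neighbourhood of $\sigma$.
\end{lemma}

\begin{proof}
Write $\Delta$ for the Vandermonde product. Send $z_j^n$ to the $n$-th
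Chebyshev polynomial of the second kind in a variable $u_j$. Then $P_+$
becomes multiplication by $\sum u_j$, and $v'$ becomes a multiple of
$\Delta(u)$. So $\Psi$ is, up to a constant factor, the Stieltjes transform of
the image $\rho$ of the measure $\Delta(u)^2\prod_j(1-u_j^2)^{1/2}du$ on
$[-1,1]^h$ under $u\mapsto\sum u_j$.

Suppose that $\Psi$ extends to $|s-\sigma|<\eps$, where $\eps<1$. Then $\rho$
has a smooth density on $(\sigma-\eps,\sigma+\eps)$. In each variable insert a
smooth partition $1=\chi_-+\chi_0+\chi_+$, where $\chi_\pm$ equals $1$ near
$\pm1$ and is supported within $\eps/(2h)$ of $\pm1$. A term containing
$\chi_0$ has a smooth density: after expanding $\Delta^2$, it is a sum of
convolutions with a smooth function. A term with $h_\pm$ factors $\chi_\pm$,
where $h_++h_-=h$, is supported within $\eps/2$ of $h_+-h_-$. The terms with
$h_+-h_-=\sigma$ exist by the choice of $\sigma$, and they are all equal. Each
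of them therefore has a smooth, compactly supported density, and its Fourier
transform decays faster than any power.

We compute this transform. Put $u_j=\pm(1-y_j)$, and let $y'$ and $y''$ be the
two groups of variables. The part of lowest degree of $\Delta(u)^2$ is
$4^{h_+h_-}\Delta(y')^2\Delta(y'')^2$, which is homogeneous in each group.
Apply to each monomial the classical endpoint formula
\[
\int_0^\infty y^{m+1/2}\phi(y)e^{\mp i\tau y}dy\sim
\phi(0)\,\Gamma(m+\tfrac32)\,(\pm i\tau)^{-m-3/2}\qquad(\tau\to+\infty),
\]
where $\phi\in C_c^\infty(\bR)$ and $\phi(0)\neq0$. The modulus of the
transform is then asymptotic to a positive constant times
\[
\tau^{-h_+^2-h_-^2-h/2}\int_{\bR_+^h}\Delta(y')^2\Delta(y'')^2
\prod_jy_j^{1/2}e^{-y_j}\,dy .
\]
The integral is positive, which is a contradiction.
\end{proof}

The second lemma is a classical argument of Hartogs.

\begin{lemma}\label{lem:hartogs}
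Let $B$ be an open disc centred at $\sigma$, let $B^+$ be its open upper half,
and let $\Omega$ be a domain in the Riemann sphere. Suppose that $\Phi$ is
holomorphic on $B^+\times\Omega$ and extends holomorphically to
$B\times\Omega_0$ for some nonempty open $\Omega_0\subset\Omega$. Then, for
each $w\in\Omega$, the function $\Phi(\cdot,w)$ extends holomorphically to a
neighbourhood of $\sigma$.
\end{lemma}

\begin{proof}
Let $B$ have radius $4r$, and write
$\Phi=\sum_nc_n(w)\bigl((s-\sigma-ir)/r\bigr)^n$. The functions
$u_n=\frac1n\log|c_n|$ are subharmonic. By Cauchy's estimates,
$\limsup_n\sup_Ku_n$ is at most $0$ for compact $K\subset\Omega$, and negative
for compact $K\subset\Omega_0$. The set of points having a compact
neighbourhood $K$ for which it is negative is open and nonempty. It is also
closed in $\Omega$, by the sub-mean value inequality on discs. So it is all of
$\Omega$, and for each $w$ the series converges on a disc of radius larger
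than $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mu}(b)}

Suppose that $0$ is not in the support of $\mu$. Let $B$ be a small disc
centred at $\sigma$, and put $p=\binom d2+h$. With $c,\eta,t$ as
in~\eqref{eq:param}, we define
\[ \Phi(s,w)=w^{1-p}\,\ip{M(s,t)^{-1}f_{s,w}}{v'}\qquad(s\in B^+) \]
on two overlapping regions of the $w$-sphere.

The first region is $\Omega_1=\{|w|>1,\ \pi/6<\arg w<5\pi/6\}$. There
\[ \Im\eta>\Im c=(|w|-|w|^{-1})\sin\arg w>(|w|-|w|^{-1})/2 . \]
By Lemma~\ref{lem:res}(ii), $f_{s,w}$ is a holomorphic function of $(s,w)$
with values in $H^2(\bT^h)$. Since $\Im t>0$, we can invert $M(s,t)$ in that
space.

The second region is $\Omega_2=\{|w|>w_0\}\cup\{\infty\}$ with $w_0$ large.
There $g_\eta=-\sum_m\eta^{-2m-2}A^mv$, and $A^mv$ has degree at most
$m+\binom d2$ and norm at most $k^{2m}$. Hence $g_\eta(wz',0)$ is holomorphic
and $O(|w|^{\binom d2-2})$ for $\max_j|z_j|<3$. Also
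\[ v(wz',w^2)=d^{-1/2}w^p\,v'\prod_{j\le h}(1-z_j/w). \]
So $w^{-p}f_{s,w}$ is holomorphic at $w=\infty$, with value $d^{-1/2}v'$. The
operator $w^{-1}M(s,t)$ is holomorphic at $w=\infty$, with value $2(P_+-s)$.
We invert it in $H^2(D^h)$.

By Lemma~\ref{lem:disc}, the two definitions agree on the overlap, and $\Phi$
is holomorphic on $B^+\times\Omega$, where $\Omega=\Omega_1\cup\Omega_2$.
Letting $w\to i\infty$ within $\Omega_1$ gives
$\Phi(s,\infty)=\Psi(s)/(2\sqrt d)$.

Let $w_*=i$ if $\sigma=0$, and $w_*=e^{2\pi i/3}$ if $\sigma=1$. This is a
boundary point of $\Omega_1$, and $\eta=0$ at $(s,w)=(\sigma,w_*)$. Let
$\Omega_0$ be the part of $\Omega_1$ close to $w_*$. On $B\times\Omega_0$, the
number $\eta$ is small and $|w|^2<r_0$. By Lemma~\ref{lem:res}(iii),
$g_\eta(wz',w^2)$ is holomorphic there with values in $H^2(\bT^h)$.
By~\eqref{eq:kernel},
\[ \Phi(s,w)=w^{1-p}\ip{g_\eta(wz',w^2)}{v'}\qquad\text{on } B^+\times\Omega_0, \]
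so $\Phi$ extends to $B\times\Omega_0$. Lemma~\ref{lem:hartogs} at $w=\infty$
now contradicts Lemma~\ref{lem:sing}. \qed

\section{The decay of the Laplace transform}\label{sec:decay}

In this section we prove Theorem~\ref{thm:mu}(c). For large $t$, the function
$e^{-tA}v$ concentrates near
\[ Z=\{z\in\bT^d: b(z)=0\}. \]
A point $\zeta\in Z$ determines a plane wedge, possibly empty,
\[ \Gamma_\zeta=\{y\in\bR^2:(i\zeta_j)\cdot y>0\text{ for all } j\}, \]
where the dot is the scalar product of $\bR^2=\bC$. The idea is that $e^{-tA}$
behaves like the heat flow in these wedges. For odd $d\ge3$ they are all
empty. For even $d\ge4$ their angles vary continuously. Neither situation is
compatible with a power law. In the $G_2$ case $d=2$, by contrast, $Z$
consists of two points, each with a wedge of angle $\pi/3$.

\subsection{Comparison of heat flows}

We treat two models together. Each consists of a Hilbert space, commuting
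self-adjoint operators $x_1,\dots,x_d$, and a normal operator $b$.

The \emph{lattice model} is $L^2(\bT^d)$, with $x_j$ as before and $b$ acting
by multiplication.

The \emph{wedge model} is defined for even $d$. The differential
$db=\sum_jiz_j\,d\theta_j$ has real rank $2$ unless all $z_j$ equal $\pm z_1$.
In that case $|\sum z_j|$ is even, so $z\notin Z$. Thus $Z$ is a compact
real-analytic manifold, which we give the induced metric. The wedge model is
$L^2(Z\times\bR^2)$, where $x_j$ is multiplication by $(i\zeta_j)\cdot y$ and
$b=i\partial_{y_1}-\partial_{y_2}$. Note that $\|bu\|=\|\nabla_yu\|$.

In either model let $\Pi=\prod_j\one_{x_j\ge0}$, and let $\mathcal F$ be the
intersection of the range of $\Pi$ with the domain of $b$. Let $A$ be the
self-adjoint operator of the form $\|bu\|^2$ on $\mathcal F$. In the lattice
model this is our operator $A$. In the wedge model it is the nonnegative
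Dirichlet Laplacian of $\Gamma_\zeta$ on each fibre. For $L\ge1$ put
\[
K_t=e^{-tA}\Pi,\qquad R_L=(1+L^2A)^{-1}\Pi,\qquad
\cE(u,u_1)=\ip u{u_1}+L^2\ip{bu}{bu_1}.
\]
Then $\cE(R_Lf,u_1)=\ip f{u_1}$ for all $u_1\in\mathcal F$. For a bounded
Lipschitz function $\phi$, direct computation in either model gives
\begin{equation}\label{eq:leibniz}
\|[b,\phi(x_j)]u\|\le\|\phi^\sharp(x_j)u\|,\qquad\text{where }
\phi^\sharp(x)=\sup_{(x,x+1)}|\phi'|.
\end{equation}

The next lemma derives boundary decay from Hardy's inequality, following the
method of Davies~\cite{Da}.

\begin{lemma}\label{lem:hardy}
In either model, for each $j$,
\begin{equation}\label{eq:hardy}
\|(1+x_j)^{-1}u\|\le3\|bu\|\qquad(u\in\mathcal F).
\end{equation}
If $u=R_Lf$ with $\|f\|\le1$, and $1\le\ell\le L$, then
\begin{equation}\label{eq:bdry}
\|\one_{x_j\le3\ell}\,bu\|+\ell^{-1}\|\one_{x_j\le3\ell}\,u\|
\le CL^{-1}(\ell/L)^{1/10}.
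\end{equation}
\end{lemma}

\begin{proof}
In the wedge model, \eqref{eq:hardy} follows from Hardy's inequality in a
half-plane. In the lattice model, fix the other variables on the torus. After
a rotation of $z=z_j$ we have $|b|=|z-r|$ for some $r\ge0$. For
$u=\sum_{n\ge0}u_nz^n$, the discrete Hardy inequality gives
\[
\|(z-r)u\|^2=(1-r)^2\|u\|^2+r\|(z-1)u\|^2
\ge\Bigl((1-r)^2+\frac r4\Bigr)\sum_n\frac{|u_n|^2}{(n+1)^2}.
\]
The factor in front of the sum is at least $15/64$, which
proves~\eqref{eq:hardy}.

Let $\omega(x)=(1+L/(1+x))^{1/10}$ for $x\ge0$, and write $\omega$ also for
$\omega(x_j)$. The functions $\omega^{\pm1}/(1+x)$ are decreasing and
$|\omega'|\le\omega/(10(1+x))$. Hence
$(\omega^{\pm1})^\sharp\le\omega^{\pm1}/(10(1+x))$. Put $u_1=\omega u$.
By~\eqref{eq:leibniz} and~\eqref{eq:hardy}, both $\omega b\omega^{-1}u_1$ and
$\omega^{-1}b\omega u_1$ differ from $bu_1$ by at most $\frac3{10}\|bu_1\|$ in
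norm. Their scalar product is $\ip{bu}{b\omega^2u}$, whose real part is
therefore at least $\frac14\|bu_1\|^2$. So
\[
\|u_1\|^2+\tfrac14L^2\|bu_1\|^2\le\Re\cE(u,\omega^2u)
\le\|\omega u_1\|\le\|u_1\|+3L\|bu_1\|,
\]
where the last step uses $\omega\le1+L/(1+x)$ and~\eqref{eq:hardy}. Thus
$\|bu_1\|\le C/L$. It follows that
$\|\omega bu\|+\|(1+x_j)^{-1}\omega u\|\le C/L$, which
implies~\eqref{eq:bdry}.
\end{proof}

We shall use a standard commutator bound. If $X$ and $X'$ are self-adjoint,
$Q$ is bounded, and $\phi'\in C_c^\infty(\bR)$, then
\begin{equation}\label{eq:comm}
\|\phi(X')Q-Q\phi(X)\|\le C_\phi\|X'Q-QX\|.
\end{equation}
This follows from $\|e^{isX'}Q-Qe^{isX}\|\le|s|\,\|X'Q-QX\|$ and Fourier
inversion for $\phi'$. The following lemma is in the spirit of Post's
comparison of operators on different spaces~\cite{Po}.

\begin{lemma}\label{lem:compare}
Let $Q$ be an operator of norm at most $1$ from the lattice model to either
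model, and mark the objects of the target model with a prime. Suppose that
$L^{-1}\le\eps\le1$ and that, for all $j$,
\[
\|x_j'Q-Qx_j\|\le\eps L,\qquad \|b'Q-Qb\|\le\eps/L,\qquad
\|b'^*Q-Qb^*\|\le\eps/L.
\]
Then $\|K_t'Q-QK_t\|\le C\eps^\kappa$ for $L^2/2\le t\le3L^2$, where
$\kappa=1/30$ and $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Take unit vectors $f,f'$ in the two spaces, and put $u=R_Lf$, $u'=R_L'f'$ and
$\ell=\eps^{1/3}L$. Then $\cE(u,u)\le1$ and $\cE'(u',u')\le1$.
Apply~\eqref{eq:comm} to $x_j/\ell$, $x_j'/\ell$ and a cutoff equal to $1$ on
$(-\infty,2]$ and to $0$ on $[3,\infty)$. The error is $O(\eps^{2/3})$,
so~\eqref{eq:bdry} and the bound on $b'Q-Qb$ give
\[
\|\one_{x_j'\le2\ell}\,Qu\|\le C\eps^{1/3+\kappa},\qquad
L\|\one_{x_j'\le2\ell}\,b'Qu\|\le C\eps^\kappa.
\]
Let $\Theta=\prod_j\vartheta(x_j'/\ell)$, where $\vartheta$ is a smooth cutoff
equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. By these two bounds
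and~\eqref{eq:leibniz},
\[ \|(1-\Theta)Qu\|+L\|b'(1-\Theta)Qu\|\le C\eps^\kappa. \]
Since $\Theta Qu\in\mathcal F'$, we have
$\cE'(\Theta Qu,u')=\ip{\Theta Qu}{f'}$. Hence
\[ \cE'(Qu,u')=\ip{Qu}{f'}+O(\eps^\kappa). \]
The adjoint $Q^*$ satisfies the same three bounds with the models exchanged.
So the same argument gives $\cE(u,Q^*u')=\ip f{Q^*u'}+O(\eps^\kappa)$. Both
left-hand sides equal $\ip{Qu}{u'}+L^2\ip{Qbu}{b'u'}+O(\eps)$. Therefore
$\|R_L'Q-QR_L\|\le C\eps^\kappa$.

Finally, $K_{\tau L^2}=F_\tau(R_L)$ in both models, where
$F_\tau(x)=e^{\tau(1-1/x)}$ on $(0,1]$ and $F_\tau(0)=0$. For
$1/2\le\tau\le3$ these functions extend to a bounded family in
$C_c^\infty(\bR)$, and~\eqref{eq:comm} completes the proof.
\end{proof}

\subsection{Derivatives along the zero set}

Let $d\ge3$ and $\psi_L=e^{-L^2A}v$, so that
$\|\psi_L\|^2=\int e^{-2L^2\lambda}d\mu(\lambda)$. For the rest of the paper
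we assume that Theorem~\ref{thm:mu}(c) fails:
\begin{equation}\label{eq:hyp}
\|\psi_L\|^2\asymp L^{-2a}(\log2L)^q\quad\text{for } L\ge1,
\qquad\text{with } a>0,\ q\ge0.
\end{equation}
In particular,
\begin{equation}\label{eq:doubling}
\|\psi_{\rho L}\|\le C\rho^{-a}\|\psi_L\|\qquad(1\le\rho L\le L).
\end{equation}

\begin{lemma}\label{lem:moments}
For $L\ge2$ and every integer $m\ge0$,
\[
\|b\psi_L\|\le CL^{-1}\|\psi_L\|,\qquad
\|(1+N)^m\psi_L\|\le C_mL^m\|\psi_L\|.
\]
\end{lemma}

\begin{proof}
The spectral theorem gives $\ip{A\psi_L}{\psi_L}\le CL^{-2}\|\psi_{L/2}\|^2$,
and the first bound follows from~\eqref{eq:doubling}. For the second, take
$r=e^{1/L}$ in~\eqref{eq:Ar} and put $\gamma=\cosh(1/L)$. Then
\[ \Re A_r=(\gamma+U)^*(\gamma+U)+1-\gamma^2\ge-C/L^2 . \]
Hence $H(L)=\|e^{N/L}\psi_L\|/\|\psi_L\|$ is finite, it is bounded on $[1,2]$,
and for $L\ge2$
\[
\|e^{N/L}\psi_L\|\le C\|e^{N/L}\psi_{L/2}\|
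\le C\|\psi_{L/2}\|^{1/2}\|e^{2N/L}\psi_{L/2}\|^{1/2}.
\]
By~\eqref{eq:doubling}, $H(L)\le CH(L/2)^{1/2}$. So $H$ is bounded, which
gives the second bound.
\end{proof}

Thus a derivative of $\psi_L$ costs at most a factor $L$. We now show that it
costs less in directions along which $b$ is almost constant.

\begin{prop}\label{prop:tangent}
There are constants $C$ and $\kappa_1\in(0,1]$ with the following property.
Let $X=\sum_j\xi_j\,\partial/\partial\theta_j$ be a smooth real vector field
on $\bT^d$ with $|\xi_j|\le1$. Put $\delta=\sup|Xb|$ and
$W=\frac12\sum_j(\xi_jx_j+x_j\xi_j)$. Then, for all $L\ge L_0(X)$,
\[ \|W\psi_L\|\le C(\delta+L^{-1/3})^{\kappa_1}L\,\|\psi_L\|. \]
\end{prop}

\begin{proof}
Fix an integer $m\ge\max(2,2a)$. Throughout, $L$ is large in terms of $X$, and
$C$ does not depend on $X$. The coefficients of top order in $W^n$ are bounded
independently of $X$, so Lemma~\ref{lem:moments} gives
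\begin{equation}\label{eq:Wn}
\|W^n\psi_L\|\le CL^n\|\psi_L\|\qquad(n\le m).
\end{equation}
We may therefore assume that $\eps=\delta+L^{-1/3}$ is at most $1$.

The unitary operator $e^{isW}$ is composition with the flow of $X$, multiplied
by the square root of the Jacobian. Its commutators with $b$ and $b^*$ have
norm at most $|s|\delta$. For $|s|\le1$, the difference
$e^{-isW}x_je^{isW}-x_j$ is a first-order differential operator with
coefficients $O_X(|s|)$. Fix $\phi\in C_c^\infty(\bR^d)$ with $0\le\phi\le1$
and $\phi=1$ near $0$. For $|s|\le1/L$ put
\[
\Xi=\phi(L^{-3/2}x_1,\dots,L^{-3/2}x_d),\qquad
Q=(m2^m)^{-1}(e^{isW}-1)^m\,\Xi .
\]
Then $\|[x_j,Q]\|=O_X(L^{1/2})$, while $[b,Q]$ and $[b^*,Q]$ have norm at most
$\delta/L+CL^{-3/2}$. So Lemma~\ref{lem:compare} applies to $Q$ with this
$\eps$.

Let $\rho=\frac12\eps^{\kappa/m}$, and note that $\rho L\to\infty$ with $L$.
Since $\psi_L=K_{(1-\rho^2)L^2}\psi_{\rho L}$, we get
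\[ \|Q\psi_L\|\le\|Q\psi_{\rho L}\|+C\eps^\kappa\|\psi_{\rho L}\|. \]
By Lemma~\ref{lem:moments}, $\|(1-\Xi)\psi\|\le CL^{-1/2}\|\psi\|$ for
$\psi=\psi_L$ and for $\psi=\psi_{\rho L}$. Using~\eqref{eq:Wn} at $\rho L$,
and then~\eqref{eq:doubling}, we obtain
\[
\|(e^{isW}-1)^m\psi_L\|\le C(\rho^m+\eps^\kappa)\rho^{-a}\|\psi_L\|
\le C\eps^{\kappa/2}\|\psi_L\|.
\]
Put $\kappa_1=\kappa/(4m)$. H\"older's inequality for the spectral measure of
$W$ gives $\|(e^{isW}-1)\psi_L\|\le C\eps^{2\kappa_1}\|\psi_L\|$. Now take
$s=\eps^{\kappa_1}/L$ in the inequality
\[ s\|W\psi_L\|\le\|(e^{isW}-1)\psi_L\|+\tfrac12s^2\|W^2\psi_L\| \]
and use~\eqref{eq:Wn}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mu}(c) for odd $d$}

If $d\ge3$ is odd and the unit vectors $z_1,\dots,z_d$ lie in an open
half-plane, then $|\sum z_j|>1$. This is a variant of Problem~1 of the 1973
International Mathematical Olympiad. To prove it, order the vectors by
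argument and rotate the middle one to $1$. The others form pairs
$e^{-i\alpha},e^{i\beta}$ with $\alpha,\beta\ge0$ and $\alpha+\beta<\pi$, and
each pair has $\cos\alpha+\cos\beta>0$.

Hence, at each point of $Z$, some convex combination of the $z_j$ vanishes.
Fix $\delta>0$. A partition of unity gives smooth functions $\xi_j\ge0$ on
$\bT^d$ such that
\[
\sum_j\xi_j\le1,\qquad \sum_j\xi_j=1\text{ near } Z,\qquad
|Xb|=\Bigl|\sum_j\xi_jz_j\Bigr|\le\delta .
\]
Let $X$ and $W$ be as in Proposition~\ref{prop:tangent}, and put
$\psi=\psi_L/\|\psi_L\|$. We bound $\ip{W\psi}\psi$ from below.

Let $x_0=\min_jx_j$. By~\eqref{eq:hardy} and Lemma~\ref{lem:moments},
$\|(1+x_0)^{-1}\psi\|\le3d\|b\psi\|\le C/L$. Jensen's inequality then gives
$\ip{(1+x_0)\psi}\psi\ge c_0L$, where $c_0>0$ does not depend on $\delta$.

The function $G_j=(1+x_j-x_0)^{1/2}$ is Lipschitz on $\bZ^d$, and $\xi_j$ has
rapidly decreasing Fourier coefficients. So $[G_j,\xi_j]$ is bounded, and
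\[
\Re\ip{\xi_jG_j^2\psi}\psi\ge\ip{\xi_jG_j\psi}{G_j\psi}-O_X(\|G_j\psi\|)
\ge-O_X(L^{1/2}).
\]
Moreover $\|(1-\sum\xi_j)\psi\|=O_X(\|b\psi\|)=O_X(1/L)$ and
$\|x_0\psi\|\le CL$. Summing over $j$, we find
\[
\ip{W\psi}\psi=\sum_j\Re\ip{\xi_jx_j\psi}\psi
\ge\ip{x_0\psi}\psi-O_X(L^{1/2})\ge c_0L-O_X(L^{1/2}).
\]
Letting $L\to\infty$ in Proposition~\ref{prop:tangent} gives
$c_0\le C\delta^{\kappa_1}$. This is false for small $\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:mu}(c) for even $d$}

Let $d\ge4$ be even. We transfer $\psi_L$ to the wedge model, determine the
decay rates there, and compare them with~\eqref{eq:hyp}.

\subsubsection{Transfer to the wedge model}

Since $b$ is a submersion along the compact set $Z$, a neighbourhood of $Z$
has smooth coordinates $(\zeta,\beta)\in Z\times\{|\beta|<\beta_0\}$, with
$\beta=b(z)$, and with $\zeta=z$ on $Z$. Let $\chi(\beta)$ be a smooth cutoff,
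equal to $1$ near $0$ and compactly supported in $|\beta|<\beta_0$. Define
$J\colon L^2(\bT^d)\to L^2(Z\times\bR^2)$ as follows: multiply by $\chi$ and
by the square root of the Jacobian, then take the unitary Fourier transform in
$\beta$. Under this transform, $y$ corresponds to $-i\nabla_\beta$, and the
operator $b'$ of the wedge model corresponds to multiplication by $\beta$.
Thus $\|J\|\le1$, $b'J=Jb$ and $b'^*J=Jb^*$. By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:J}
\|J\psi_L\|\sim\|\psi_L\|,\qquad
\bigl\||y|^mJ\psi_L\bigr\|\le C_mL^m\|\psi_L\|.
\end{equation}

\begin{lemma}\label{lem:transfer}
There is $\kappa_2>0$ such that
$\|J\psi_{2L}-K'_{3L^2}J\psi_L\|\le CL^{-\kappa_2}\|\psi_L\|$.
\end{lemma}

\begin{proof}
We may assume that $L$ is large. Let $X_1,\dots,X_r$ be smooth vector fields
spanning the tangent bundle of $Z$. In our coordinates, the $\chi X_l$ are
vector fields on $\bT^d$ which annihilate $b$. Proposition~\ref{prop:tangent},
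applied to constant multiples of them, gives
\begin{equation}\label{eq:gradZ}
\|\nabla_ZJ\psi_L\|\le CL^{1-\kappa_1/3}\|\psi_L\|.
\end{equation}
Let $\Delta_Z\ge0$ be the Laplacian of $Z$, and put
$\Lambda=L^{1-\kappa_1/6}\ge L^{3/4}$. Fix $\phi\in C_c^\infty(\bR^2)$ with
$0\le\phi\le1$ and $\phi=1$ near $0$. Put
\[
\Xi_1=\phi(L^{-5/4}y),\quad \Xi_2=(1+\Lambda^{-2}\Delta_Z)^{-1},\quad
\Xi_3=\phi(L^{1/2}\beta),\quad Q=\Xi_1\Xi_2\Xi_3J.
\]
We bound $(1-\Xi_i)J\psi_L$ for $i=1,2,3$ by~\eqref{eq:J}, \eqref{eq:gradZ}
and Lemma~\ref{lem:moments} respectively. This gives
\begin{equation}\label{eq:QJ}
\|(Q-J)\psi_L\|\le CL^{-\kappa_1/6}\|\psi_L\|.
\end{equation}

Next we check the hypotheses of Lemma~\ref{lem:compare}. Only $\Xi_1$ fails to
commute with $b'$ and $b'^*$, so $b'Q-Qb$ and $b'^*Q-Qb^*$ have norm
$O(L^{-5/4})$. Since $x_j'$ commutes with $\Xi_1$,
\[
x_j'Q-Qx_j=\Xi_1[x_j',\Xi_2]\Xi_3J+\Xi_1\Xi_2[x_j',\Xi_3]J
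+\Xi_1\Xi_2\Xi_3(x_j'J-Jx_j).
\]
We have $\|\Xi_2X_l\|\le C\Lambda$. For smooth $F$ on $Z$ it follows that
$[F,\Xi_2]=\Lambda^{-2}\Xi_2[\Delta_Z,F]\Xi_2$ has norm $O(1/\Lambda)$. So the
first term is $O(L^{5/4}/\Lambda)$. The second term is $O(L^{1/2})$.

For the third term, use $\partial\beta/\partial\theta_j=iz_j=i\zeta_j+O(|\beta|)$.
In the coordinates $(\zeta,\beta)$ this gives
\[
(x_j'J-Jx_j)u=y_1(F_1u)+y_2(F_2u)+\sum_lX_l(\tilde F_lu)+F_0u,
\]
where all the coefficients are smooth and compactly supported, and $F_1,F_2$
are $O(|\beta|)$. The commutators $[\Xi_3,y_i]$ are multiplications by
functions of size $O(L^{1/2})$ supported where $|\beta|=O(L^{-1/2})$. Hence
the third term is $O(L^{5/4}L^{-1/2}+\Lambda+1)$.

Altogether $\|x_j'Q-Qx_j\|\le C\Lambda$, and Lemma~\ref{lem:compare} applies
with $\eps=CL^{-\kappa_1/6}$. Since $\psi_{2L}=K_{3L^2}\psi_L$, the claim
follows from that lemma and from~\eqref{eq:QJ} at $L$ and $2L$.
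\end{proof}

\subsubsection{Decay rates in the wedges}

The set $Z^+=\{\zeta\in Z:\Gamma_\zeta\ne\emptyset\}$ is open in $Z$. It
consists of the points whose coordinates lie in an open half-plane. For
$\zeta\in Z^+$ let $\alpha(\zeta)$ be the angle of $\Gamma_\zeta$. The next
lemma is the only step that fails for $d=2$.

\begin{lemma}\label{lem:null}
Every level set of $\alpha$ has measure zero in $Z$.
\end{lemma}

\begin{proof}
The number $\pi-\alpha(\zeta)$ is the angle between $\zeta_j$ and
$\zeta_{j'}$ for some $j\ne j'$. By real analyticity, it is enough to show
that $\zeta_j/\zeta_{j'}$ is not constant on any nonempty open set
$O\subset Z^+$. The covectors that vanish on the tangent space of $Z$ at
$\zeta$ are
\begin{equation}\label{eq:conormal}
\sum_l\bigl((i\zeta_l)\cdot y\bigr)\,d\theta_l,\qquad y\in\bR^2.
\end{equation}
Suppose that $d\theta_j-d\theta_{j'}$ has this form at each point of $O$. As
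$d\ge4$, there are two further indices $l,l'$. Both $i\zeta_l$ and
$i\zeta_{l'}$ are orthogonal to some $y\ne0$, and they lie in an open
half-plane. So $\zeta_l=\zeta_{l'}$ throughout $O$. Then
$d\theta_l-d\theta_{l'}$ also has the form~\eqref{eq:conormal}. This is
impossible, because $d\theta_l$ and $d\theta_{l'}$ have equal coefficients
in~\eqref{eq:conormal} when $\zeta_l=\zeta_{l'}$.
\end{proof}

We now use self-similar variables with a Gaussian weight, as in~\cite{EK}. Let
$(\mathcal U_\rho f)(\zeta,y)=\rho f(\zeta,\rho y)$, and let
$\cS=\mathcal U_2K_3'$. This is a contraction, and
$\cS^p=K'_{1-4^{-p}}\,\mathcal U_{2^p}$ for $p\ge1$. Let $\cG$ be the Hilbert
space of functions supported in $\{y\in\Gamma_\zeta\}$, with
$\|f\|_\cG^2=\int|f|^2e^{|y|^2/4}$.

The Dirichlet heat kernel is at most the free heat kernel. Hence $\cS$ is
bounded for each norm $\|(1+|y|)^mf\|$. If $f$ is supported in $|y|\le2^p$,
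then $\mathcal U_{2^p}f$ is supported in $|y|\le1$, and the same comparison
gives $|\cS^pf(\zeta,y)|\le Ce^{-(|y|-1)^2/4}\|f(\zeta,\cdot)\|$. Thus
\begin{equation}\label{eq:gauss}
\|\cS^pf\|_\cG\le C\|f\|\qquad
\text{if $p\ge1$ and $f$ is supported in $|y|\le2^p$.}
\end{equation}

Take polar coordinates $(r,\vartheta)$ on $\Gamma_\zeta$, with
$0<\vartheta<\alpha(\zeta)$. The fibre of $\cG$ over $\zeta$ has the
orthogonal basis
\[
F(y)=r^\nu L_j^{(\nu)}(r^2/4)\,e^{-r^2/4}\sin\nu\vartheta,\qquad
\nu=m\pi/\alpha(\zeta),\quad m\ge1,\quad j\ge0,
\]
where $L_j^{(\nu)}$ is a Laguerre polynomial. The function
$t^{-1-j-\nu/2}F(y/\sqrt t)$ solves the Dirichlet heat equation, so
$\cS F=2^{-1-2j-\nu}F$. Therefore $\cS$ is a positive self-adjoint contraction
of $\cG$.

Let $\Pi_+$ be its spectral projection for $(2^{-a},1]$, and let
$\Pi_-=1-\Pi_+$. The projection $\Pi_+$ has finite rank on each fibre. By
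Lemma~\ref{lem:null}, $2^{-a}$ is an eigenvalue only on a null set of fibres.
Hence
\begin{equation}\label{eq:strong}
(2^a\cS)^n\Pi_-\to0\quad\text{strongly on }\cG .
\end{equation}

\subsubsection{The contradiction}

Put $\varphi_n=\mathcal U_{2^n}J\psi_{2^n}$. By~\eqref{eq:hyp}
and~\eqref{eq:J},
\begin{equation}\label{eq:phi}
\|\varphi_n\|^2\asymp n^q\,4^{-an}\qquad(n\to\infty).
\end{equation}
Let $e_0=\varphi_0$ and $e_l=\varphi_l-\cS\varphi_{l-1}$, so that
$\varphi_n=\sum_{l\le n}\cS^{n-l}e_l$. Put $\tau=\kappa_2/4$.
Lemma~\ref{lem:transfer} gives $\|e_l\|\le C2^{-(a+3\tau)l}$,
and~\eqref{eq:J} gives $\|(1+|y|)^{2m}e_l\|\le C_m2^{-(a-\tau)l}$. By the
Cauchy--Schwarz inequality, $\|(1+|y|)^me_l\|\le C_m2^{-(a+\tau)l}$ for every
$m$.

Write $e_l=\sum_{p\ge1}e_{l,p}$, where $e_{l,1}$ is supported in $|y|\le2$ and
$e_{l,p}$ in $2^{p-1}<|y|\le2^p$ for $p\ge2$. Taking $m\ge a+\tau$ gives
$\|e_{l,p}\|\le C2^{-(a+\tau)(l+p)}$. Set $f_j=\sum_{l+p=j}\cS^pe_{l,p}$.
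By~\eqref{eq:gauss},
\[ \sum_j2^{aj}\|f_j\|_\cG<\infty . \]
The terms $e_{l,p}$ with $l+p>n$ have total norm $o(2^{-an})$. So, in $L^2$,
\[ \varphi_n=\sum_{j\le n}\cS^{n-j}f_j+o(2^{-an}). \]
By~\eqref{eq:strong} and dominated convergence, the $\Pi_-$ part of this sum
is $o(2^{-an})$. On the range of $\Pi_+$ we have $\|\cS^{-1}\|\le2^a$, so
$u=\sum_j\cS^{-j}\Pi_+f_j$ converges in $\cG$. The $\Pi_+$ part of the sum
differs from $\cS^nu$ by at most $2^{-an}\sum_{j>n}2^{aj}\|f_j\|_\cG$. We
conclude that
\[ \varphi_n=\cS^nu+o(2^{-an})\qquad\text{in } L^2 . \]

If $u=0$, this contradicts~\eqref{eq:phi}, because $q\ge0$. Otherwise
$u(\zeta,\cdot)\ne0$ for $\zeta$ in a set of positive measure. For each such
$\zeta$, the function $u(\zeta,\cdot)$ is a finite combination of
eigenfunctions with eigenvalues larger than $2^{-a}$. All norms on their span
are equivalent, so $2^{an}\|\cS^nu(\zeta,\cdot)\|_{L^2}$ grows exponentially.
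Fatou's lemma gives $n^{-q}4^{an}\|\cS^nu\|^2\to\infty$, which again
contradicts~\eqref{eq:phi}. This completes the proof of
Theorem~\ref{thm:mu}. \qed

\end{document}
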